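\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sectionprl}[1]{{\par\medskip\it #1.---}}

\begin{document}
\title{Macrostate equivalence and large deviations of quantum Gibbs ensembles at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori bounded the typical values of a macrovariable in a general ensemble by using its relative R\'enyi entropy to a reference state, whose large-deviation property is taken as given.
For interacting quantum Gibbs states, that property has been available mainly in one dimension and at high temperatures.
Here the assumption is removed.
An inequality is derived in which the equilibrium free energy replaces the unknown rate function.
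It applies to few-body Hamiltonians of any range at any positive temperature.
For short-range systems, the resulting bound on typical values is optimal and sharpens the previous one.
For these systems it is also proved, in every dimension and at every positive temperature, that the large-deviation principle holds around equilibrium, independently of boundary conditions, and that the typical values are exactly those predicted by thermodynamics.
Applications include the thermodynamic bound expected by Tasaki for any single phase, a criterion for thermalization, and the continuity of specific R\'enyi entropies.
\end{abstract}
\maketitle

Statistical ensembles can be compared through their thermodynamic functions, through the typical values of macrovariables, or through their relative entropy per site.
For the standard classical ensembles, large-deviation theory ties these three comparisons together~\cite{Lewis1994,Touchette2015}.
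Mori~\cite{Mori2016} extended the link between the last two to a general pair of quantum states $\tau$ and $\rho$.
His inequality bounds the rate function of a macrovariable in $\tau$ from below by its rate function in $\rho$ and a specific relative R\'enyi entropy.

This bound has content only where the rate function in $\rho$ is known to be positive.
For a quantum Gibbs state and an observable that does not commute with the Hamiltonian, general results of that kind cover one dimension and high temperatures~\cite{Netocny2004,Lenci2005,Ogata2010,Kuwahara2020}.
Exponential concentration is expected in every single phase~\cite{Tasaki2016}, but elsewhere it has had to be assumed~\cite{MoriETH}.
The existence of the rate function at low temperatures in dimension $d\geq2$ has likewise remained open, because boundary terms could not be controlled~\cite{OgataReyBellet2011}.
The operator inequality that would have controlled them was recently shown to be false~\cite{Pettinari2026}.

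In this paper, two results are proved without any restriction on the temperature or the dimension.
The first is an inequality for the rate function of an arbitrary state in which the reference state enters through its free energy.
The second is a local large-deviation principle for short-range Gibbs states, which includes critical points and phase coexistence.
We then show that the first result gives the best possible bound on typical values.
After a comparison with earlier work, we apply it to the microcanonical ensemble, to thermalization, and to the R\'enyi entropies of two Gibbs states.

\sectionprl{Setting}
Consider $N$ quantum spins of fixed finite dimension.
The reference state is $\rho_N=e^{K}/\Tr e^{K}$ with $K=-\beta H$, the observable is $X=A/N$, and $\tau_N$ is an arbitrary sequence of states.
We usually drop the subscript $N$.
Two classes of systems are treated, with constants $b,v,r>0$ independent of $N$.

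(F) \textit{Few-body systems.}
$K$ and $A$ are sums of Hermitian terms, each acting on at most $v$ sites.
The norms of the terms of $K$ add up to at most $bN$.
The norms of the terms of $A$ acting on any one site add up to at most $v$, which fixes the unit of $X$.
No geometry is assumed, so long-range interactions and disorder are allowed.

(S) \textit{Short-range systems.}
The sites form a $d$-dimensional torus of side $L$ with the maximum distance, and $K=\sum_jk_j$, $A=\sum_ja_j$.
The Hermitian operators $k_j$ and $a_j$ act within distance $r$ of the site $j$, with $\|k_j\|\leq b$ and $\|a_j\|\leq1$.
Except at $o(N)$ sites, they are the translates of two fixed operators.
The exceptional terms allow open and other boundary conditions.
Class (S) is contained in (F) with $v=(2r+1)^d$.

In both classes $b$ is proportional to $\beta$ and may be arbitrarily large.
Let $P_\sigma$ be the probability for a projective measurement of $X$ in a state $\sigma$.
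Following Ref.~\cite{Mori2016}, but with symmetric windows, we define the rate function and the set of typical values by
\beq
I_\sigma(x)=-\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\ln P_{\sigma}(|X-x|<\delta),
\qquad
\mathcal E_\sigma=\{x:I_\sigma(x)=0\}.
\label{eq:rate}
\eeq
The function $I_\sigma$ is lower semicontinuous, and $\mathcal E_\sigma$ is nonempty because $X$ is bounded.
Macrostate equivalence is the equality $\mathcal E_\tau=\mathcal E_\rho$.

For $1<\alpha\leq\infty$ we always write $\theta=1-1/\alpha$.
The sandwiched relative R\'enyi entropy~\cite{Muller2013,Wilde2014} is
\beq
\tilde S_\alpha(\tau\|\rho)=\frac1\theta\ln\big\|\rho^{-\theta/2}\tau\rho^{-\theta/2}\big\|_\alpha ,
\eeq
where $\|\cdot\|_\alpha$ is the Schatten norm.
It is nondecreasing in $\alpha$.
It is at least $S(\tau\|\rho)=\Tr\tau(\ln\tau-\ln\rho)$ and, for finite $\alpha$, at most $S_\alpha(\tau\|\rho)=(\alpha-1)^{-1}\ln\Tr\tau^\alpha\rho^{1-\alpha}$.
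The upper limits of $S/N$ and $\tilde S_\alpha/N$ are denoted by $s$ and $\tilde s_\alpha$, and $s_+=\lim_{\alpha\downarrow1}\tilde s_\alpha$.
The stronger, sandwiched form of Mori's result reads
\beq
I_\tau(x)\geq\theta\,[I_\rho(x)-\tilde s_\alpha(\tau\|\rho)],
\qquad
\mathcal E_\tau\subseteq\{x:I_\rho(x)\leq s_+(\tau\|\rho)\}.
\label{eq:Mori}
\eeq

The thermodynamics of $X$ is described by the change of the free energy in a conjugate field and by its Legendre transform,
\beq
p(\lambda)=\limsup_{N\to\infty}\frac1N\ln\frac{\Tr e^{K+\lambda A}}{\Tr e^K},
\qquad
J(x)=\sup_{\lambda\in\mathbb R}[\lambda x-p(\lambda)].
\eeq
The function $p$ is convex, and $J$ vanishes exactly on $[x_-,x_+]$, where $x_\pm=p'(\pm0)$.
When $x_-=x_+$ we call this value $x_{\rm eq}$.
In class (S), this is the case for every $X$ whenever the translation-invariant equilibrium state is unique~\cite{Israel}.

\sectionprl{Free-energy inequalities for the rate functions}
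Let $\ad_B=[B,\cdot\,]$.
For any state $\tau$, any invertible state $\rho$, and any Hermitian matrix $B$, we shall prove
\beq
\frac1\theta\ln\<e^{\theta B}\>_\tau\leq\tilde S_\alpha(\tau\|\rho)
+\ln\Tr\exp\Big[B+\cosh\Big(\frac\theta2\ad_B\Big)\ln\rho\Big].
\label{eq:general}
\eeq
In class (F), put $C=2bv^4$ and $\lambda_1=1/(2v^2)$.
Then Eq.~(\ref{eq:general}) yields the first main result,
\beq
I_\tau(x)\geq\theta\,[J_\theta(x)-\tilde s_\alpha(\tau\|\rho)],
\qquad
J_\theta(x)=\max_{|\lambda|\leq\lambda_1/\theta}\big[\lambda x-p(\lambda)-C\theta^2\lambda^2\big].
\label{eq:main}
\eeq
Since $J_\theta$ increases to $J$ as $\theta\downarrow0$, it follows that
\beq
\mathcal E_\tau\subseteq\{x:J(x)\leq s_+(\tau\|\rho)\}.
\label{eq:macro}
\eeq

Unlike Eq.~(\ref{eq:Mori}), this inequality is informative even for $\tau=\rho$.
Taking $\alpha=\infty$ gives
\beq
I_\rho(x)\geq J_1(x)>0\qquad\text{for all }x\notin[x_-,x_+].
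\label{eq:positive}
\eeq
Indeed, for $x>x_+$ the expression maximized in $J_1$ is $\lambda(x-x_+)+o(\lambda)$ as $\lambda\downarrow0$, and the case $x<x_-$ is symmetric.
Thus differentiability of the free energy alone implies exponential concentration.
It also implies $\mathcal E_\tau=\mathcal E_\rho=\{x_{\rm eq}\}$ for every $\tau$ with $s_+(\tau\|\rho)=0$.

In class (S) we show below that $J\geq I_\rho$, so that Eq.~(\ref{eq:macro}) implies the inclusion in Eq.~(\ref{eq:Mori}).
The gain can be arbitrarily large.
For $K=b\sum_j\sigma^z_j$ and $A=\sum_j\sigma^x_j$, the outcomes of $\sigma_j^x$ are independent fair signs, while $p(\lambda)=\ln(\cosh\sqrt{b^2+\lambda^2}/\cosh b)$.
Hence $I_\rho(x)\simeq x^2/2$ but $J(x)\simeq(b\coth b)\,x^2/2$ near $x=0$.

Reference~\cite{Mori2016} also states its inclusion with $s$ in place of $s_+$.
That step exchanges the limits $\alpha\downarrow1$ and $N\to\infty$, and it can fail.
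In the example just given, let $\omega$ be the eigenstate with $X=1$ and let $\tau=(1-1/N)\rho+\omega/N$.
Convexity gives $S(\tau\|\rho)\leq\ln(2\cosh b)$, so $s=0$, yet $1\in\mathcal E_\tau$ and $\mathcal E_\rho=\{0\}$.
What $s=0$ does imply is convergence in probability: the standard bound $S(\tau\|\rho)\geq-P_\tau\ln P_\rho-\ln2$, valid for any event, and Eq.~(\ref{eq:positive}) force $X$ to concentrate on $[x_-,x_+]$.
A condition ensuring $s_+=s$ is given in the last application.

\begin{proof}[Proof of Eqs.~(\ref{eq:general}) and (\ref{eq:main})]
Put $Y=e^{\theta B/2}\rho^{\theta/2}$ and $\Psi(\theta)=\ln\Tr(YY^\dagger)^{1/\theta}$.
As in Ref.~\cite{Mori2016}, we start from H\"older's inequality,
\beq
\<e^{\theta B}\>_\tau=\Tr\big(\rho^{-\theta/2}\tau\rho^{-\theta/2}\,Y^\dagger Y\big)
\leq e^{\theta\tilde S_\alpha(\tau\|\rho)+\theta\Psi(\theta)}.
\eeq
The Araki--Lieb--Thirring inequality~\cite{Araki1990} states that $\Psi$ is nondecreasing on $\theta>0$.
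We use it in the form $\Psi'\geq0$.
Introduce the state $\sigma=e^{-\Psi}(YY^\dagger)^{1/\theta}$, which commutes with $YY^\dagger$.
Since $\partial_\theta(YY^\dagger)=\frac12(BYY^\dagger+YY^\dagger B)+Y(\ln\rho)Y^\dagger$, we have
\begin{align}
0\leq\theta\Psi'
&=\Tr\big[\sigma(YY^\dagger)^{-1}\partial_\theta(YY^\dagger)\big]-\frac1\theta\Tr\sigma\ln(YY^\dagger)
\nonumber\\
&=\Tr\sigma\big[B+Y(\ln\rho)Y^{-1}\big]-\Tr\sigma\ln\sigma-\Psi .
\end{align}
Taking the real part replaces $Y(\ln\rho)Y^{-1}=e^{\theta B/2}(\ln\rho)e^{-\theta B/2}$ by its Hermitian part, $\cosh(\theta\ad_B/2)\ln\rho$.
The Gibbs variational principle, $\Tr\sigma G-\Tr\sigma\ln\sigma\leq\ln\Tr e^G$ for Hermitian $G$, now gives
\beq
\Psi(\theta)\leq\ln\Tr\exp\big[B+\cosh(\theta\ad_B/2)\ln\rho\big].
\label{eq:reverse}
\eeq
This proves Eq.~(\ref{eq:general}).

In class (F), an $(l-1)$-fold nested commutator of terms of $A$ with a term of $K$ acts on at most $lv$ sites.
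The terms of $A$ meeting these sites have total norm at most $lv^2$.
Therefore $\|\ad_A^lK\|\leq(2v^2)^l\,l!\,bN$.
For $B=\lambda A$ with $\theta|\lambda|\leq\lambda_1$, we obtain
\beq
\big\|\cosh(\theta\ad_B/2)\ln\rho-\ln\rho\big\|\leq bN\sum_{l\geq1}(v^2\theta\lambda)^{2l}\leq C\theta^2\lambda^2N .
\eeq
Because $|\ln\Tr e^G-\ln\Tr e^{G'}|\leq\|G-G'\|$, Eq.~(\ref{eq:general}) becomes
\beq
\frac1\theta\ln\<e^{\theta\lambda A}\>_\tau\leq\tilde S_\alpha(\tau\|\rho)+\ln\frac{\Tr e^{K+\lambda A}}{\Tr e^K}+C\theta^2\lambda^2N
\label{eq:finite}
\eeq
for every $N$.
Finally, Markov's inequality $P_\tau(|X-x|<\delta)\leq e^{-N\theta(\lambda x-|\lambda|\delta)}\<e^{\theta\lambda A}\>_\tau$ gives Eq.~(\ref{eq:main}).
\end{proof}

\sectionprl{Large-deviation principle at all temperatures}
The second main result concerns class (S).
There is a number $\lambda_0\geq c_{d,r}(1+b)^{-2d}$, with $c_{d,r}>0$ depending only on $d$ and $r$, such that for $|\lambda|\leq\lambda_0$
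\beq
\phi(\lambda)=\lim_{N\to\infty}\frac1N\ln\<e^{\lambda A}\>_\rho\ \text{ exists, and }\ p(\lambda)\leq\phi(\lambda)\leq p(\lambda)+C\lambda^2 .
\label{eq:phi}
\eeq
The limit does not depend on the exceptional terms.
Let $\mathcal U$ be the interval of all slopes (subgradients) of $\phi$ at points $|\lambda|<\lambda_0$.
Then
\beq
I_\rho(x)=R(x):=\max_{|\lambda|\leq\lambda_0}[\lambda x-\phi(\lambda)]\qquad(x\in\mathcal U),
\label{eq:LDP}
\eeq
and the same value results if $\limsup$ is replaced by $\liminf$ in Eq.~(\ref{eq:rate}).
This is the large-deviation principle on $\mathcal U$.
No differentiability of $\phi$ is assumed.

By Eq.~(\ref{eq:phi}), $\phi$ and $p$ have the same slopes at the origin.
Hence $[x_-,x_+]\subseteq\mathcal U$, and $R$ vanishes there.
Together with Eq.~(\ref{eq:positive}), this determines the typical values completely:
\beq
\mathcal E_\rho=[x_-,x_+].
\label{eq:typical}
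\eeq
In particular, $\mathcal E_\rho$ is finite, as Ref.~\cite{Mori2016} requires of a macrovariable, if and only if $p$ is differentiable at the origin.
Moreover, $p$ is strictly convex unless $X$ tends to a constant in norm~\cite{Roos1974,Israel}.
Apart from that trivial case, $\phi\geq p$ shows that $\mathcal U$ contains a neighborhood of $[x_-,x_+]$.

The proof rests on a stability estimate.
Let $(K,A)$ and $(K',A')$ obey the range and norm bounds of class (S), with no translation invariance required.
For $|\lambda|\leq\lambda_0$ and $x\in\mathbb R$, let
\beq
Q=e^{\lambda A}\qquad\text{or}\qquad Q=1/\cosh[\lambda(A-Nx)],
\label{eq:Q}
\eeq
and define $\rho'$ and $Q'$ from $K'$ and $A'$ in the same way.
With $z=3^d$, and for all sufficiently large $L$,
\beq
\big|\ln\<Q\>_\rho-\ln\<Q'\>_{\rho'}\big|\leq(e^z+1)\sum_j\big(\|k_j-k_j'\|+\|a_j-a_j'\|\big).
\label{eq:stable}
\eeq
Its proof occupies the next section.

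\begin{proof}[Proof of Eqs.~(\ref{eq:phi}) and (\ref{eq:LDP})]
Place $\lfloor L/m\rfloor^d$ disjoint cubes of side $m>2r$ in the torus.
Define a decoupled system $(K^{(m)},A^{(m)})$ by using the translation-invariant terms at those sites whose $r$-neighborhood lies in one cube, and zero terms elsewhere.
With $\epsilon_m=2dr/m$,
\beq
\sum_j\|k_j-k_j^{(m)}\|\leq b\epsilon_mN+o(N),\qquad
\sum_j\|a_j-a_j^{(m)}\|\leq\epsilon_mN+o(N).
\label{eq:cut}
\eeq
In the decoupled Gibbs state, $A^{(m)}$ is a sum of independent, identically distributed bounded variables, so its generating function $\phi_m$ exists.
By Eq.~(\ref{eq:stable}), the upper and lower limits of $N^{-1}\ln\<e^{\lambda A}\>_\rho$ both lie within $O(\epsilon_m)$ of $\phi_m(\lambda)$.
Hence $\phi$ exists and is the uniform limit of $\phi_m$ on $[-\lambda_0,\lambda_0]$.
The lower bound in Eq.~(\ref{eq:phi}) is the Golden--Thompson inequality.
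The upper bound is Eq.~(\ref{eq:finite}) with $\tau=\rho$ and $\theta=1$, since $\lambda_0$ will be chosen at most $\lambda_1$.
Markov's inequality then gives $I_\rho\geq R$ everywhere.

For the opposite bound, take $Q=1/\cosh[\lambda_0N(X-x)]$, which lies between $e^{-\lambda_0N|X-x|}$ and twice that operator.
In the decoupled system, Cram\'er's theorem and Varadhan's lemma~\cite{Dembo} show that $-N^{-1}\ln\<Q\>$ converges to
\beq
\min_y\big[\phi_m^*(y)+\lambda_0|x-y|\big]=\max_{|\lambda|\leq\lambda_0}[\lambda x-\phi_m(\lambda)],
\eeq
where $\phi_m^*$ is the Legendre transform and the equality is convex duality.
Using Eq.~(\ref{eq:stable}) and letting $m\to\infty$, we find $\<Q\>_\rho=e^{-NR(x)+o(N)}$.

Now let $x\in\mathcal U$, so that $R(x)=\lambda x-\phi(\lambda)$ for some $|\lambda|<\lambda_0$.
Splitting the spectrum of $X$ at $|X-x|=\delta$ gives
\beq
\<Q\>_\rho\leq P_\rho(|X-x|<\delta)+2e^{-(\lambda_0-|\lambda|)\delta N}\<e^{\lambda N(X-x)}\>_\rho .
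\eeq
The last expectation is $e^{-NR(x)+o(N)}$, so the last term is exponentially smaller than the left-hand side.
Therefore $P_\rho(|X-x|<\delta)\geq e^{-NR(x)-o(N)}$ for every $\delta>0$.
\end{proof}

\sectionprl{Stability against boundary terms}
The usual route to an estimate like Eq.~(\ref{eq:stable}) is to bound $\|e^{uK}Oe^{-uK}\|$ for local $O$ and $|u|\leq1/2$.
For $d\geq2$ and large $b$, this norm can diverge with the volume~\cite{Bouch2015}.
We instead bound one trace containing this operator.
The maximum principle and the locality of the \textit{real-time} dynamics will show that the best constant in that bound is at most a fractional power of itself.

Fix an integer $\ell\geq r$, to be chosen below.
For $L\geq\ell$, divide each coordinate circle into intervals of length between $\ell$ and $2\ell$.
This divides the torus into blocks of at most $(2\ell)^d$ sites, and the $\ell$-neighborhood of a block meets at most $z$ blocks.
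Define the norm
\beq
\|O\|_*=\inf\sum_l e^{\nu_l}\|O_l\|,
\eeq
where the infimum runs over decompositions $O=\sum_lO_l$ in which $O_l$ acts on $\nu_l$ blocks.
These blocks need not be adjacent.
Note that $\|O\|\leq\|O\|_*$ and $\|1\|_*=1$.
We set
\beq
\eta=\big[4z^2e^z(2\ell)^d\big]^{-1},\qquad\lambda_0=\min\{\lambda_1,\eta/(2z)\}.
\label{eq:eta}
\eeq

Two locality estimates are needed.
For the first, let $V(u)=\sum_jV_j(u)$ be piecewise continuous on $[0,1]$, where $V_j(u)$ acts within distance $\ell$ of $j$ and $\|V_j(u)\|\leq\eta$.
Hermiticity is not required.
Let $\Gamma O$ be the solution at $u=1$ of $\partial_uO_u=[V(u),O_u]$ with $O_0=O$.
If $O$ acts on $\nu$ blocks, then
\beq
\|\Gamma O\|\leq e^{\nu}\|O\|,\qquad\|\Gamma O\|_*\leq e^{2\nu}\|O\|.
\label{eq:Dyson}
\eeq
For the second, write $O(t)=e^{itK}Oe^{-itK}$.
One can choose $\ell=O((1+b)^2)$, depending only on $d$, $r$, and $b$, so that every $O$ acting on $\nu$ blocks satisfies
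\beq
\|O(t)\|_*\leq e^{2z\nu}\|O\|\qquad(|t|\leq\sqrt z).
\label{eq:realtime}
\eeq
This choice of $\ell$ gives the stated lower bound on $\lambda_0$.
It is essential that the exponent $2z$ does not depend on $b$.

\begin{proof}[Proof of Eq.~(\ref{eq:Dyson})]
Expand $\Gamma O$ in its time-ordered series of nested commutators.
Each block is met by at most $z(2\ell)^d$ terms $V_j$, and each commutator adds at most $z$ blocks.
The contributions of order $l$ therefore act on at most $\nu+lz$ blocks each, and their total norm is at most $w_l\|O\|$, where
\beq
w_l=\frac{[2\eta z(2\ell)^d]^l}{l!}\,\nu(\nu+z)\cdots(\nu+(l-1)z).
\eeq
By the binomial series and Eq.~(\ref{eq:eta}), $\sum_{l\geq0}e^{lz}w_l=2^{\nu/z}\leq e^\nu$.
Both bounds follow.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{eq:realtime})]
In this proof, $c_1,c_2,\dots$ depend only on $d$ and $r$.
Put $G=tK$.
Sort its terms $tk_j$ into $(4r+1)^d$ groups so that the terms in each group have disjoint supports.
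Let $q=2d+2$.
Suzuki's product formula~\cite{Suzuki1991} provides a unitary $\Pi(u)=e^{iuG}+O(u^{q+1})$ that is a product of factors $e^{iuwG'}$, where $G'$ is the sum of one group and $w$ is real.
The number of factors and the coefficients $w$ depend only on $q$ and the number of groups.

Differentiation gives $-i\Pi'(u)\Pi(u)^\dagger=\sum_jf_j(u)$.
Here $f_j(u)$ is a sum of boundedly many multiples of $tk_j$, each conjugated by the preceding factors.
Each factor is a product of gates on disjoint sets, so only boundedly many gates near $j$ survive in this conjugation.
Hence $f_j(u)$ acts within distance $c_1$ of $j$, and its $q$th derivative has norm at most $c_2b^{q+1}$ for all real $u$.
Since $\sum_jf_j(u)=G+O(u^q)$, the Taylor polynomials of degree $q-1$ of the $f_j$ add up exactly to $G$.
Calling their remainders $\Delta_j(u)$, we obtain
\beq
-i\Pi'(u)\Pi(u)^\dagger=G+\sum_j\Delta_j(u),\qquad\|\Delta_j(u)\|\leq c_2b^{q+1}|u|^q ,
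\eeq
and $\Delta_j(u)$ also acts within distance $c_1$ of $j$.

Divide $[0,1]$ into $n$ steps and put $U(u)=\Pi(u-l/n)\Pi(1/n)^l$ for $l/n\leq u\leq(l+1)/n$.
Conjugation by $U(u)$ or by its inverse enlarges supports by a distance at most $c_3n$.
The unitary $W(u)=U(1)U(u)^\dagger e^{iuG}U(1)^\dagger$ satisfies $W(0)=1$, $e^{iG}=W(1)U(1)$, and $W'=(\sum_jV_j)W$, where on the $l$th step
\beq
V_j(u)=-i\,U(1)U(u)^\dagger\,\Delta_j(u-l/n)\,U(u)U(1)^\dagger .
\eeq
Take $\ell=c_4n$ with an integer $c_4\geq r+c_1+2c_3$.
Then $V_j$ acts within distance $\ell$ of $j$, and $\|V_j\|\leq c_2b^{2d+3}n^{-2d-2}$.
As $\eta$ is proportional to $n^{-d}$, we have $\|V_j\|\leq\eta$ for $n=\lceil c_5(1+b)^2\rceil$ with $c_5$ large enough.
The operator $U(1)OU(1)^\dagger$ acts on at most $z\nu$ blocks and has norm $\|O\|$.
Applying Eq.~(\ref{eq:Dyson}) to it proves the claim.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{eq:stable})]
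Consider the entire function
\beq
F_O(w)=\frac{\Tr\big(e^{wK}Oe^{(1-w)K}Q\big)}{\Tr(e^KQ)},
\qquad\text{for which}\qquad F_O(u+it)=F_{O(t)}(u).
\eeq
Let $M$ be the supremum of $|F_O(u)|/\|O\|_*$ over $O\neq0$ and $0\leq u\leq1$.
It is finite because the system is finite, and $M\geq1$ by the choice $O=1$.
We claim that $M=1$.

We begin with the endpoints.
The numbers $F_O(0)$ and $F_O(1)$ are the expectations of $Q^{1/2}OQ^{-1/2}$ and $Q^{-1/2}OQ^{1/2}$ in the state proportional to $Q^{1/2}e^KQ^{1/2}$.
Both operators have norm at most
\beq
\mu(O)=\max_\pm\big\|e^{\pm\lambda A/2}Oe^{\mp\lambda A/2}\big\| .
\eeq
This is immediate for $Q=e^{\lambda A}$.
For the other choice, $Q^{-1}$ is a positive combination of $e^{\pm\lambda A}$.
The inequalities $O^\dagger e^{\pm\lambda A}O\leq\mu(O)^2e^{\pm\lambda A}$ then give $O^\dagger Q^{-1}O\leq\mu(O)^2Q^{-1}$, which bounds $Q^{-1/2}OQ^{1/2}$.
The other operator is bounded by taking adjoints, since $\mu(O^\dagger)=\mu(O)$.

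Let $O$ act on $\nu$ blocks with $\|O\|=1$, and let $|t|\leq\sqrt z$.
The operator $e^{w\eta A}O(t)e^{-w\eta A}$ has norm $1$ when $\operatorname{Re}w=0$.
When $\operatorname{Re}w=\pm1$, its norm is at most $\|O(t)\|_*\leq e^{2z\nu}$, by Eq.~(\ref{eq:Dyson}) with $V=\pm\eta A$ and Eq.~(\ref{eq:realtime}).
Because $|\lambda|/(2\eta)\leq1/(4z)$, the three-lines theorem gives $\mu(O(t))\leq e^{\nu/2}$.

We now have bounds on all four sides of the rectangle $0\leq u\leq1$, $|t|\leq\sqrt z$:
\beq
|F_O(u+it)|\leq
\begin{cases}
e^{\nu/2}&\text{for }u=0,1,\\
Me^{2z\nu}&\text{for }t=\pm\sqrt z.
\end{cases}
\eeq
The second line follows from the definition of $M$ and Eq.~(\ref{eq:realtime}).
The function $h(u,t)=[t^2+u(1-u)]/z$ is harmonic.
It is nonnegative on the first pair of sides and at least $1$ on the second pair.
Since $\ln|F_O|$ is subharmonic, the maximum principle yields
\beq
\ln|F_O(u+it)|\leq\frac\nu2+h(u,t)\,(\ln M+2z\nu)
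\eeq
throughout the rectangle.
On the real segment $h\leq1/(4z)$, so $|F_O(u)|\leq M^{1/(4z)}e^\nu$.
By linearity, $|F_O(u)|\leq M^{1/(4z)}\|O\|_*$ for every operator $O$.
Thus $M\leq M^{1/(4z)}$, which proves $M=1$.

Next we change $K$ to $K'$ along $K_\xi=K+\xi(K'-K)$, which obeys the same range and norm bounds for $0\leq\xi\leq1$.
Duhamel's formula gives $\partial_\xi\ln\Tr(e^{K_\xi}Q)=\int_0^1F_{K'-K}(u)\,du$, with $F$ defined from $K_\xi$.
Its modulus is at most $\|K'-K\|_*\leq e^z\sum_j\|k_j-k_j'\|$.
The normalization $\ln\Tr e^K$ changes by at most $\sum_j\|k_j-k'_j\|$.

Finally we change $A$ to $A'$ along $A_\xi=A+\xi(A'-A)$.
We have
\beq
e^{-\lambda A_\xi/2}\big(\partial_\xi e^{\lambda A_\xi}\big)e^{-\lambda A_\xi/2}
=\lambda\int_{-1/2}^{1/2}e^{u\lambda A_\xi}(A'-A)e^{-u\lambda A_\xi}\,du .
\eeq
By Eq.~(\ref{eq:Dyson}), this Hermitian operator has norm at most $\zeta=|\lambda|e^z\sum_j\|a_j-a_j'\|$.
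Hence $|\partial_\xi\ln\<\psi|e^{\lambda A_\xi}|\psi\>|\leq\zeta$ for every nonzero vector $\psi$, and
\beq
e^{-\zeta}e^{\lambda A}\leq e^{\lambda A'}\leq e^{\zeta}e^{\lambda A}.
\label{eq:order}
\eeq
Such two-sided bounds are preserved by positive combinations and by inversion.
Therefore $e^{-\zeta}Q\leq Q'\leq e^\zeta Q$ for both choices in Eq.~(\ref{eq:Q}).
Since $|\lambda|\leq1$, the three contributions add up to at most the right-hand side of Eq.~(\ref{eq:stable}).
\end{proof}

\sectionprl{Optimality}
In class (S), Eq.~(\ref{eq:macro}) has a converse.
If $J(x)<\infty$ and $\epsilon>0$, there is a sequence of states $\tau$ with
\beq
\mathcal E_\tau\cap[x-\epsilon,x+\epsilon]\neq\emptyset,\qquad s_+(\tau\|\rho)\leq J(x)+\epsilon .
\label{eq:optimal}
\eeq
Thus $J$ is the largest lower semicontinuous function for which Eq.~(\ref{eq:macro}) holds for all $\tau$.
By Eq.~(\ref{eq:Mori}), $I_\rho$ is one such function, and so $J_1\leq I_\rho\leq J$ on the whole line.

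\begin{proof}[Proof of Eq.~(\ref{eq:optimal})]
Use the decoupled system of Eq.~(\ref{eq:cut}).
Let $\rho_m$ be the Gibbs state of one cube, and let $m^dX_m$ be the part of $A^{(m)}$ in that cube.
By the Gibbs variational principle, the function $p$ of the decoupled system is
$p_m(\lambda)=\max_\omega[\lambda\<X_m\>_\omega-m^{-d}S(\omega\|\rho_m)]$,
where $\omega$ runs over the states of the cube.
Equation~(\ref{eq:cut}) gives $|p_m(\lambda)-p(\lambda)|\leq(2b+|\lambda|)\epsilon_m$.
The minimax theorem therefore yields
\begin{align}
&\min_\omega\sup_\lambda\big[m^{-d}S(\omega\|\rho_m)+\lambda(x-\<X_m\>_\omega)-|\lambda|\epsilon_m\big]
\nonumber\\
&\qquad=\sup_\lambda\big[\lambda x-|\lambda|\epsilon_m-p_m(\lambda)\big]\leq J(x)+2b\epsilon_m .
\end{align}
A minimizer $\omega$ has $|\<X_m\>_\omega-x|\leq\epsilon_m$ and $m^{-d}S(\omega\|\rho_m)\leq J(x)+2b\epsilon_m$.

Let $\tau$ be the product of copies of $\omega$, with the leftover sites maximally mixed.
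In this state the variance of $X$ tends to zero, and its mean is within $2\epsilon_m+o(1)$ of $x$.
Hence $\tau$ has a typical value within $2\epsilon_m$ of $x$.
Apply Eq.~(\ref{eq:order}) to $K/b$ and $K^{(m)}/b$ with $\lambda=(1-\alpha)b$.
For $(\alpha-1)b\leq\lambda_0$, this and the additivity of $S_\alpha$ give
\beq
\tilde s_\alpha(\tau\|\rho)\leq m^{-d}S_\alpha(\omega\|\rho_m)+(e^z+1)b\epsilon_m .
\eeq
Letting $\alpha\downarrow1$ at fixed $m$, and choosing $m$ large, proves the claim.
\end{proof}

\sectionprl{Relation to earlier results}
Large deviations of noncommuting observables were established at high temperatures by Neto\v{c}n\'y and Redig and by Lenci and Rey-Bellet~\cite{Netocny2004,Lenci2005}, and for chains by Ogata~\cite{Ogata2010}.
Ogata and Rey-Bellet~\cite{OgataReyBellet2011} gave a unified treatment by cutting the system into cubes, as we have done.
They also covered conserved observables at all temperatures, and they identified boundary estimates as the obstacle in the remaining cases.
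Later concentration bounds use high temperature~\cite{Kuwahara2020} or a finite correlation length~\cite{Anshu2016}; in the latter case the decay obtained is slower than exponential in $N$.
Results on the local equivalence of ensembles~\cite{Mueller2015,Brandao2015} compare expectation values and do not give probabilities exponentially small in $N$.
To our knowledge, neither Eq.~(\ref{eq:positive}) nor Eqs.~(\ref{eq:phi})--(\ref{eq:typical}) were known for general quantum systems at all temperatures.

The weak Gibbs conjecture of Ref.~\cite{Jaksic2026} would have controlled boundary terms for every positive operator $Q$.
Pettinari~\cite{Pettinari2026} disproved it with a nearest-neighbor model on $\mathbb Z^2$.
At low temperatures in that model, coupling a square to its surroundings raises the probability of full polarization by a factor exponential in the area.
Some restriction on $Q$ in Eq.~(\ref{eq:stable}) is therefore necessary.
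Our result shows that this sensitivity does not reach the fluctuations around equilibrium.

Several ingredients have precedents.
The distinction between $J$ and the rate function of measurement outcomes is discussed in Ref.~\cite{DeRoeck2010}.
At $\theta=1$, Eq.~(\ref{eq:reverse}) is a reverse Golden--Thompson inequality.
Its second-order term bounds a variance by a susceptibility plus a double commutator, a bound known with a better constant~\cite{Harris1967,Dyson1978}.
Differentiating trace inequalities to obtain logarithmic ones is a method of Refs.~\cite{HiaiPetz1993,AndoHiai1994}.
Equation~(\ref{eq:realtime}) is a variant of the Lieb--Robinson bounds with exponential-in-volume tails of McDonough \textit{et al.}~\cite{McDonough2025}, and our derivation uses the local structure of product-formula errors exploited by Childs and Su~\cite{ChildsSu2019}.

\sectionprl{Thermodynamic bound in the microcanonical ensemble}
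Let $\beta>0$, and let $\rho_{\rm mc}$ be the uniform state on the energy shell $E-\Delta E<H\leq E$, of dimension $D$.
Assume class (F), $x_-=x_+$, and the usual thermodynamic equivalence $\ln D=\beta E+\ln\Tr e^{-\beta H}+o(N)$.
Then $\rho_{\rm mc}\leq e^{o(N)}\rho$, so $\tilde s_\infty(\rho_{\rm mc}\|\rho)=0$.
Since $X$ is bounded and $J_1$ is convex, Eq.~(\ref{eq:main}) gives, for every $\delta>0$,
\beq
P_{\rho_{\rm mc}}(|X-x_{\rm eq}|\geq\delta)\leq e^{-\gamma N+o(N)},\qquad\gamma=\min_\pm J_1(x_{\rm eq}\pm\delta)>0 .
\eeq
This is the thermodynamic bound on which Tasaki's theory of typicality rests, and which he expected to hold in any single phase~\cite{Tasaki2016}.
It now covers low temperatures, long-range few-body interactions, and critical points at which $p$ is differentiable.

\sectionprl{Thermalization}
Keep these assumptions and let $H$ be nondegenerate.
Take an initial state in the shell with amplitudes $c_n$ in the energy basis, and let $\rho_D$ be its long-time average.
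Suppose that
\beq
\Big(\sum_n|c_n|^4\Big)^{-1}\geq De^{-\kappa N}\qquad\text{with}\qquad\kappa<\min_\pm J(x_{\rm eq}\pm\delta).
\label{eq:thermal}
\eeq
Then $\tilde S_2(\rho_D\|\rho)=\ln\Tr\rho_D^2\rho^{-1}\leq\kappa N+o(N)$.
Choose $\theta\leq1/2$ so small that $J_\theta(x_{\rm eq}\pm\delta)>\kappa$.
By Eq.~(\ref{eq:main}), the time-averaged probability of $|X-x_{\rm eq}|\geq\delta$ is exponentially small.
By Markov's inequality, so is the instantaneous probability, outside an exponentially small fraction of times.
The criteria of Refs.~\cite{Tasaki2016,Mori2016} have the same form, but their threshold is a large-deviation exponent that must be supplied separately.
In Eq.~(\ref{eq:thermal}) the threshold is fixed by the free energy and is always positive.

\sectionprl{Specific R\'enyi entropies of two Gibbs states}
Let $\rho$ and $\tau$ be the Gibbs states of $K$ and $K'$, both in class (S).
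Put $g(\xi)=\lim_{N\to\infty}N^{-1}\ln\Tr e^{K+\xi(K'-K)}$.
If $g$ is differentiable at $\xi=1$, for example if $K'$ has a unique translation-invariant equilibrium state, then
\beq
s_+(\tau\|\rho)=s(\tau\|\rho)=g'(1)-g(1)+g(0).
\label{eq:continuity}
\eeq
The second equality is an identity at finite $N$, and it passes to the limit by convexity.
For the first, apply Eq.~(\ref{eq:finite}) at $\theta=1$, with both states proportional to $e^{\alpha K'}$ and with $\lambda A=(1-\alpha)K$.
This gives $\ln\Tr e^{\alpha K'}e^{(1-\alpha)K}\leq N[g(\alpha)+O((\alpha-1)^2)+o(1)]$.
Since $\tilde S_\alpha\leq S_\alpha$,
\beq
s\leq\tilde s_\alpha\leq\frac{g(\alpha)-g(1)}{\alpha-1}-g(1)+g(0)+O(\alpha-1),
\eeq
and Eq.~(\ref{eq:continuity}) follows.
For such pairs, the exchange of limits made in Ref.~\cite{Mori2016} is valid in every dimension and at every temperature.

\sectionprl{Conclusion}
For quantum Gibbs reference states with few-body interactions, macrostate equivalence needs no separate large-deviation hypothesis.
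The free energy controls the rate function of every other ensemble through Eq.~(\ref{eq:main}), and for short-range systems the resulting bound on typical values cannot be improved.
For those systems, the large-deviation principle itself holds around equilibrium at all positive temperatures.

The principle proved here is local.
Outside $\mathcal U$ we have the bounds $J_1\leq I_\rho\leq J$, but we have not shown that the limit defining the rate function exists.
Whether it exists there, and whether it can depend on the boundary condition, remain open questions.

\end{document}
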